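# The Hodge index theorem for noncommutative arithmetic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hodge index theorem for orders of global dimension two on normal arithmetic surfaces. No restriction is placed on the ramification, which may be wild. Using the determinant of the cohomology, we define an intersection pairing on the classes of rank and degree zero that are fixed by the dualizing bimodule. We show that it is negative definite. More precisely, it is the orthogonal sum of the Arakelov pairing of the centre and of finitely many local forms. Over an algebraically closed field of any characteristic, the same method shows that the numerical Cartan determinant of such an order is positive.

## 1. Introduction

The Hodge index theorem of Faltings [F] and Hriljac [H] says that Arakelov's intersection pairing is negative definite on the divisor classes of degree zero of a regular arithmetic surface. In this article we prove its analogue for noncommutative arithmetic surfaces that are finite over their centre.

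Intersection numbers in noncommutative geometry are defined by Euler forms, following Mori and Smith [MS]. Borek [B] introduced arithmetic intersection numbers through the determinant of the cohomology of a pair of objects, and proved a Riemann–Roch theorem. Reede [Re] constructed a Deligne pairing for hermitian modules over Azumaya algebras. Chan and Ingalls [CI] studied the minimal model program for orders on arithmetic surfaces. To our knowledge, no arithmetic index theorem was available for ramified orders.

There are two obstacles. An order has more divisor classes than its centre, and some of them are carried by modules of finite length, as in the McKay correspondence. Moreover, the usual way of controlling these classes is not available. In characteristic zero one can pass to an Azumaya algebra on a tame stack [FIOS], but on an arithmetic surface the residue characteristic may divide the degree of the order. We therefore use no local normal forms. We deduce what we need from local duality and the localization sequence in $K$-theory, and then apply the commutative index theorem to the centre.

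The argument also works over a field. Liu, Shen and Zhang [LSZ] ask whether the Euler form of a smooth proper dg category has positive determinant on the numerical Grothendieck group. They prove this for varieties of odd dimension and for varieties satisfying the numerical Hodge standard conjecture. We prove it for orders of global dimension two on projective surfaces. We do not treat their question in general, nor orders of higher global dimension, nor surfaces that are not finite over their centre.

Section 2 fixes the notation and recalls duality. In Section 3 we prove a local index theorem and use it to decompose the Euler form. Section 4 contains the arithmetic Hodge index theorem, and Section 5 its geometric counterpart.

## 2. Preliminaries

Throughout, $X$ is a normal integral scheme of dimension two. In the *arithmetic case* it is projective and flat over $\mathbb Z$. In the *geometric case* it is projective over an algebraically closed field $k$. For a closed point $x$ we put $w_x=\log\#k(x)$ in the first case and $w_x=1$ in the second. We fix a resolution of singularities $\pi:Y\to X$. Modules are right modules, and all Grothendieck groups are tensored with $\mathbb Q$.

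**Definition 1.** A *regular order* of degree $n$ on $X$ is a coherent $\mathcal O_X$-algebra $\mathcal A$ such that

- $\mathcal A$ is reflexive as an $\mathcal O_X$-module;
- its generic stalk is central simple of dimension $n^2$ over the function field;
- $\mathcal A_x$ has global dimension two for every closed point $x$.

We fix such an order. Let $K$ be the Grothendieck group of coherent $\mathcal A$-modules. Let $\omega_X$ be the dualizing sheaf, and put
$$\omega_{\mathcal A}=\mathcal Hom_X(\mathcal A,\omega_X),\qquad \nu=-\otimes_{\mathcal A}\omega_{\mathcal A}.$$
When a closed point $x$ is under discussion, we write $R=\widehat{\mathcal O}_{X,x}$ and $\Lambda=\mathcal A_x\otimes R$. Since $X$ is excellent, $R$ is a normal domain. The algebra $\Lambda$ has global dimension two and is maximal Cohen–Macaulay over $R$.

The following facts are standard.

**Lemma 1.** *The functor $\nu$ is an autoequivalence. If $M,N$ are finitely generated $\Lambda$-modules and one of them has finite length, then $\operatorname{Ext}^i_\Lambda(M,\nu N)$ and $\operatorname{Ext}^{2-i}_\Lambda(N,M)$ have the same length over $R$. In the geometric case, $\operatorname{Ext}^i_{\mathcal A}(M,\nu N)$ is dual to $\operatorname{Ext}^{2-i}_{\mathcal A}(N,M)$ for all coherent $\mathcal A$-modules.*

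*Proof.* Let $M$ be a nonzero maximal Cohen–Macaulay $\Lambda$-module and $f,g$ a system of parameters of $R$. Then $\operatorname{pd}M/(f,g)M=\operatorname{pd}M+2$, so $M$ is projective. The same holds for left modules. Hence $\operatorname{Hom}_R(-,\omega_R)$ is a duality between projective left and right modules. It follows that $\omega_\Lambda$ is a projective generator with endomorphism ring $\Lambda$. Thus $\omega_{\mathcal A}$ is invertible.

Adjunction gives a natural isomorphism
$$\operatorname{RHom}_\Lambda(M,\nu N)\cong \operatorname{RHom}_R\bigl(\operatorname{RHom}_\Lambda(N,M),\omega_R\bigr),$$
first for projective $N$ and then, by a finite resolution, for all $N$. Local duality over $R$ gives the second assertion. The same isomorphism for sheaves, together with Serre duality on $X$, gives the third. ∎

A *cycle* is a finite $\mathbb Q$-linear combination of coherent $\mathcal A$-modules whose supports have dimension at most one. Its support is the union of these supports. By the localization sequence, the classes of cycles are exactly the classes of rank zero in $K$. The *divisor* of a cycle $\xi$ is
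$$D_\xi=\frac1{n^2}\sum_C \operatorname{length}_{\mathcal O_{X,C}}(\xi_C)\,C,$$
where $C$ runs over the prime divisors and $\xi_C$ is the stalk at the generic point of $C$. As $n^2D_\xi$ represents the first Chern class of the underlying $\mathcal O_X$-module, its rational divisor class depends only on the class of $\xi$ in $K$.

In the arithmetic case, two cycles *meet properly* if their supports have no common horizontal component. The Ext groups between their constituents are then finite, and we extend
$$\chi(M,N)=\sum_i(-1)^i\log\#\operatorname{Ext}^i_{\mathcal A}(M,N)$$
bilinearly. In the geometric case we replace $\log\#$ by $\dim_k$. Then $\chi$ is defined on all of $K$, and any two cycles are said to meet properly.

For $\mathbb Q$-Cartier divisors $D,E$ meeting properly, $D\cdot E$ denotes the intersection number of $\pi^*D$ and $\pi^*E$ on $Y$. In the arithmetic case this means the contribution of the finite places, with the usual logarithmic weights.

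## 3. The Euler form of a regular order

### 3.1. The local index theorem

Fix a closed point $x$. Let $P_x$ be the Grothendieck group of finitely generated $\Lambda$-modules, and $G_x$ that of the modules of finite length. The indecomposable projective modules form a basis of $P_x$, and the simple modules form a basis of $G_x$. The alternating sum of the lengths of the Ext groups is a perfect pairing
$$[\ ,\ ]:P_x\times G_x\to\mathbb Q.$$
The functor $\nu$ permutes both bases compatibly and preserves this pairing. We write $\bar u$ for the average of $u$ over its $\nu$-orbit.

Let $c:G_x\to P_x$ be the natural map, and put $q(u,v)=[c(u),v]$. By Lemma 1, $q(u,\nu v)=q(v,u)$. So $q$ is symmetric on the space $G_x^\nu$ of invariants.

For a system of parameters $f,g$ of $R$, let $\delta_x\in G_x^\nu$ be the average of the class of $\Lambda/(f,g)$. Every simple module has a positive coefficient in $\delta_x$, and the Koszul complex shows that $c(\delta_x)=0$. Finally, let $W_x\subset P_x^\nu$ be the hyperplane of classes of rank zero.

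**Lemma 2.** *The form $q$ is positive semidefinite on $G_x^\nu$, with radical $\mathbb Q\delta_x$. The map $c$ induces an isomorphism $G_x^\nu/\mathbb Q\delta_x\cong W_x$.*

The proof is the argument of Zariski's lemma on the fibres of a surface. In representation theory it is known as Vinberg's criterion; see [RV] for additive functions in the theory of two-dimensional orders.

*Proof.* The sums $e_a$ of the $\nu$-orbits of simple modules form a basis of $G_x^\nu$. If $S,T$ lie in different orbits, then $\operatorname{Hom}(S,T)=0$, and $\operatorname{Ext}^2(S,T)=0$ by Lemma 1. Hence $q(e_a,e_b)\le0$ for $a\ne b$. By symmetry, equality holds only if there is no nonsplit extension between the two orbits in either direction.

Join $a$ and $b$ when $q(e_a,e_b)<0$. The resulting graph is connected. Otherwise all the rings $\Lambda/\operatorname{rad}^m\Lambda$ would split compatibly into two factors, and so would $\Lambda$. This is impossible for an order in a simple algebra.

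Write $\delta_x=\sum d_ae_a$ with $d_a>0$. Since $q(\delta_x,-)=0$, every $u=\sum t_ad_ae_a$ satisfies
$$q(u,u)=-\frac12\sum_{a\ne b}(t_a-t_b)^2d_ad_b\,q(e_a,e_b).$$
This proves the first assertion.

The kernel of $c$ on $G_x^\nu$ is therefore $\mathbb Q\delta_x$. The image lies in $W_x$, and $\dim G_x^\nu=\dim P_x^\nu$. The second assertion follows. ∎

We denote by $q_x$ the positive definite form induced on $W_x$.

**Lemma 3.** *We have $W_x=0$ for all but finitely many $x$.*

*Proof.* Where $\mathcal A$ is Azumaya, $\Lambda$ has only one simple module and $W_x=0$. So it suffices to treat almost all points of a given prime divisor $C$.

Let $\mathcal B$ be the image of $\mathcal A$ in the semisimple algebra $\mathcal A_C/\operatorname{rad}\mathcal A_C$. It is an order on the excellent curve $C$. After removing finitely many points of $C$, we may assume that $\mathcal B$ is a maximal order and that the kernel of $\mathcal A|_C\to\mathcal B$ is nilpotent.

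At a remaining point, every simple $\Lambda$-module $S$ is a module over the completion of $\mathcal B$. This completion is a product of matrix rings over noncommutative discrete valuation rings [R, §§11, 17]. Hence there is an exact sequence $0\to T\to T\to S\to0$ with $T$ finitely generated. Thus $c=0$, and $W_x=0$ by Lemma 2. ∎

### 3.2. Locally invariant cycles

For a cycle or a class $\xi$, let $\xi_x\in P_x$ be the class of its completed stalk. We call $\xi$ *locally invariant* if every $\xi_x$ is fixed by $\nu$, and *locally trivial* if every $\xi_x$ vanishes. For example, $\mathcal A|_E$ is locally trivial for every effective Cartier divisor $E$.

**Lemma 4.**

(i) *Every prime divisor of $X$ is $\mathbb Q$-Cartier.*

(ii) *Let $\xi$ be a locally invariant cycle, $C$ a prime divisor and $t$ a uniformizer of $\mathcal O_{X,C}$. In the Grothendieck group of $\mathcal A_C$-modules of finite length, $\xi_C$ is a multiple of the class of $\mathcal A_C/t\mathcal A_C$.*

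*Proof.* Fix a closed point $x\in C$, and let $\xi$ be any cycle for which $\xi_x$ is invariant. By Lemma 2, $\xi_x=c(u)$ for some $u\in G_x^\nu$. Let $L$ be the fraction field of $R$, and let $T_x$ be the Grothendieck group of finitely generated $\Lambda$-modules that are torsion over $R$. We use the exact localization sequence
$$K_1(\Lambda\otimes_RL)\otimes\mathbb Q\longrightarrow T_x\longrightarrow P_x.$$
The group $SK_1$ of a central simple algebra is torsion, and the reduced norm restricts to the $n$th power on $L^\times$. So $L^\times\otimes\mathbb Q$ maps onto the first term. Consequently there are nonzero $f,f'\in R$ and an integer $m>0$ with
$$m(\xi-u)=[\Lambda/f\Lambda]-[\Lambda/f'\Lambda]\quad\text{in }T_x.\tag{1}$$

For (i), take $\xi=\sum_{j=0}^{r-1}\nu^j(\mathcal A|_C)$, where $r$ is the order of $\nu$ on $P_x$. Compare lengths in (1) at the height one primes of $R$. We find that a positive multiple of the pullback of $C$ equals $n^2\operatorname{div}(f/f')$. By faithful flatness, this multiple of $C$ is Cartier at $x$. As $X$ has finitely many singular points, (i) follows.

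For (ii), localize (1) at a height one prime $\mathfrak p$ of $R$ over $C$. This shows that $\xi_C$ and $[\mathcal A_C/t\mathcal A_C]$ become proportional after extension to $\Lambda_{\mathfrak p}$. Nonisomorphic simple $\mathcal A_C$-modules have comaximal annihilators. Their extensions to $\Lambda_{\mathfrak p}$ are therefore nonzero and have no common composition factor. So extension is injective on the Grothendieck groups of modules of finite length, which proves (ii). ∎

For each $C$ choose $m_C>0$ such that $m_CC$ is Cartier. To a $\mathbb Q$-divisor $D=\sum d_CC$ we attach the cycle
$$z(D)=\sum_C\frac{d_C}{m_C}\,\mathcal A|_{m_CC}.$$
It is locally trivial and has divisor $D$. The same is true of $\nu^jz(D)$ for all $j$, because $\nu^j\mathcal A$ is torsion-free of rank $n^2$.

Let $\xi$ be a locally invariant cycle. By Lemma 4(ii), the class of $\xi-z(D_\xi)$ vanishes at the generic point of every prime divisor. By localization, there is a combination $u$ of modules of finite length with
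$$\xi=z(D_\xi)+u\tag{2}$$
in the Grothendieck group of modules supported on $\operatorname{supp}\xi$. If $u(x)\in G_x$ denotes the part of $u$ at $x$, then $c(u(x))=\xi_x$.

**Theorem 1.** *If $\xi$ and $\eta$ are locally invariant cycles that meet properly, then*
$$\chi(\xi,\eta)=-n^2\,D_\xi\cdot D_\eta+\sum_x w_x\,q_x(\xi_x,\eta_x).$$

*Proof.* Write $\xi=z(D_\xi)+u$ and $\eta=z(D_\eta)+v$ as in (2). A locally trivial cycle is orthogonal to every module of finite length. On one side this holds by definition, and on the other by Lemma 1. So the mixed terms vanish. Since $\xi_x$ and $\eta_x$ are invariant,
$$q(u(x),v(x))=[\xi_x,v(x)]=[\xi_x,\overline{v(x)}]=q_x(\xi_x,\eta_x).$$

It remains to show that $\chi(\mathcal A|_D,\mathcal A|_E)=-n^2D\cdot E$ for effective Cartier divisors meeting properly. For a coherent sheaf $\mathcal G$ on $X$, let $\varphi(\mathcal G)$ be the Euler characteristic, measured by $\log\#$ or $\dim_k$, of
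$$R\Gamma\bigl(X,\ \mathcal G\otimes^{L}\mathcal O_D\otimes^{L}\mathcal O_E\bigr).$$
The function $\varphi$ is additive, and adjunction gives $\chi(\mathcal A|_D,\mathcal A|_E)=-\varphi(\mathcal A(D))$.

We claim that $\varphi(\mathcal O_Z)=0$ for every integral closed subscheme $Z\ne X$. If $Z$ is a point, this is clear. If $Z$ is a projective curve over a field, it follows from Riemann–Roch on $Z$. If $Z$ is horizontal, it is not contained in both $D$ and $E$. Tensoring $\mathcal O_Z$ with one of $\mathcal O_D,\mathcal O_E$ then gives a sheaf of finite length, and tensoring with the other gives Euler characteristic zero.

Hence $\varphi(\mathcal G)$ depends only on the rank of $\mathcal G$. By the projection formula,
$$\varphi(\mathcal A(D))=n^2\varphi(R\pi_*\mathcal O_Y)=n^2\,\pi^*D\cdot\pi^*E. \qquad∎$$

## 4. Arithmetic intersection and Hodge index theorem

In this section we are in the arithmetic case. We first recall the commutative theory.

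For divisors $D,E$ on $X(\mathbb C)$ with disjoint supports and of degree zero on each component, let $g(D,E)$ be Néron's symbol. It is symmetric and bilinear, and is normalized by $g(\operatorname{div}f,E)=-\log|f(E)|$. For $\mathbb Q$-divisors on $X$ that meet properly and have degree zero on $X_{\mathbb Q}$, Arakelov's pairing is
$$(D,E)_{\rm Ar}=D\cdot E+g(D_{\mathbb C},E_{\mathbb C}).$$
It descends to the space $\operatorname{Pic}^0(X)_{\mathbb Q}$ of all classes in $\operatorname{Pic}(X)\otimes\mathbb Q$ of degree zero on $X_{\mathbb Q}$.

The theorem of Faltings and Hriljac [F], [H] says that on the regular surface $Y$ a class of degree zero has nonpositive square, with equality only for rational combinations of fibres over the ring of integers $H^0(Y,\mathcal O_Y)$. Such combinations vanish in $\operatorname{Pic}(Y)\otimes\mathbb Q$, because class groups are finite. The map $\pi^*$ is injective, and $\operatorname{Pic}(Y)$ is finitely generated by the Mordell–Weil theorem. So $\operatorname{Pic}^0(X)_{\mathbb Q}$ is finite dimensional and negative definite.

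Now let $\xi,\eta$ be locally invariant cycles that meet properly and have *degree zero*, meaning that their divisors have degree zero on $X_{\mathbb Q}$. As in [B], we consider the determinant of the cohomology of a pair of modules,
$$\lambda(M,N)=\bigotimes_i\bigl(\det\operatorname{Ext}^i_{\mathcal A}(M,N)\bigr)^{(-1)^i}.$$
After clearing denominators this defines an invertible $\mathbb Z$-module $\lambda(\xi,\eta)$. It has a canonical rational section, since the Ext groups are finite. We give this section the length $\exp g(\xi_\infty,\eta_\infty)$, where
$$\xi_\infty=\frac1n\sum_{y\in X(\mathbb C)}\dim_{\mathbb C}(\xi_{\mathbb C,y})\,y.$$
The negative of the resulting arithmetic degree is the following number.

**Definition 2.** The *intersection number* of $\xi$ and $\eta$ is
$$\langle\xi,\eta\rangle=-\chi(\xi,\eta)+g(\xi_\infty,\eta_\infty).$$

Let $V(\mathcal A)\subset K$ be the space of classes of rank zero and degree zero that are fixed by $\nu$. If $X$ is regular and $\mathcal A=\mathcal O_X$, the next theorem is that of Faltings and Hriljac.

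**Theorem 2.** *Let $\mathcal A$ be a regular order of degree $n$ on a normal arithmetic surface $X$. Then $V(\mathcal A)$ is finite dimensional, and the intersection number induces a negative definite symmetric bilinear form on it. More precisely, $\xi\mapsto(D_\xi,(\xi_x)_x)$ is an isomorphism*
$$V(\mathcal A)\cong\operatorname{Pic}^0(X)_{\mathbb Q}\oplus\bigoplus_xW_x,\tag{3}$$
*and*
$$\langle\xi,\eta\rangle=n^2(D_\xi,D_\eta)_{\rm Ar}-\sum_x q_x(\xi_x,\eta_x)\log\#k(x).\tag{4}$$

*Proof.* We have $\xi_\infty=n(D_\xi)_{\mathbb C}$. So for cycles meeting properly, (4) follows from Theorem 1. Its right hand side depends only on the classes in $K$.

Any two classes in $V(\mathcal A)$ have representatives that meet properly. Indeed, by (2) it suffices to move $\mathcal A|_E$ for an effective Cartier divisor $E$. Write $E\sim H_1-H_2$, where $H_1,H_2$ are effective Cartier divisors containing none of finitely many given prime divisors. Then
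$$[\mathcal A|_E]=[\mathcal A(H_2)|_{H_1}]-[\mathcal A(H_2)|_{H_2}]\quad\text{in }K.$$
Hence the pairing is well defined on $V(\mathcal A)$ and is given by (4). In view of Lemmas 2 and 3 and the commutative theorem, it remains to prove (3).

We first show that every $\delta_x$ vanishes in $K$. By Lemma 4(i) there is a horizontal effective Cartier divisor $E$ through $x$. Choose a nonzero effective Cartier divisor $Z$ on $E$ supported at $x$. The scheme $E$ is finite over $\mathbb Z$, so $\operatorname{Pic}(E)$ is finite. Replacing $Z$ by a multiple, we may assume that $\mathcal O_E(-Z)\cong\mathcal O_E$. Since $\mathcal A$ is Cohen–Macaulay, there is an exact sequence
$$0\to\mathcal A|_E\to\mathcal A|_E\to\mathcal A|_Z\to0.$$
So $\mathcal A|_Z$ and all its translates under $\nu$ vanish in $K$. By Lemma 2, their average in $G_x$ is a nonzero multiple of $\delta_x$.

Next we prove injectivity. Suppose that $\xi\in V(\mathcal A)$ is locally trivial and that $D_\xi$ vanishes in $\operatorname{Pic}(X)\otimes\mathbb Q$. Modulo classes of finite length, the map $\mathcal L\mapsto[\mathcal A]-[\mathcal A\otimes\mathcal L^{-1}]$ is a homomorphism on $\operatorname{Pic}(X)$. Thus $z(D_\xi)$ is a class of finite length, and by (2) so is $\xi$. As $\xi$ is fixed by $\nu$, we may average and write $\xi=\sum_xu(x)$ with $u(x)\in G_x^\nu$. Then $c(u(x))=\xi_x=0$, so $u(x)\in\mathbb Q\delta_x$ by Lemma 2. Hence $\xi=0$.

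Finally we prove surjectivity. By Lemma 2, each $W_x$ is the image of $G_x^\nu$. It is therefore enough to realize a given divisor $D$ of degree zero. The cycle $(\nu-1)z(D)$ is locally trivial and has divisor zero. By (2) it equals a combination $u$ of modules of finite length with $c(u(x))=0$ for all $x$. Since $\nu$ has finite order on each $G_x$, we can write
$$u=\bar u+(\nu-1)v$$
with $v$ of finite length. By Lemma 2, $\bar u$ is a combination of the $\delta_x$, so it vanishes in $K$. Thus $z(D)-v$ lies in $V(\mathcal A)$ and has divisor $D$. ∎

## 5. The numerical Cartan determinant

In this section we are in the geometric case. The bounded derived category of coherent $\mathcal A$-modules is proper, and it is smooth by [ELS]. Its numerical Grothendieck group is therefore finitely generated; see [LSZ, §1]. Let $N$ be the quotient of $K$ by the radical of $\chi$. It is a finite dimensional $\mathbb Q$-vector space, and Lemma 1 gives
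$$\chi(w,v)=\chi(v,\nu w)\qquad(v,w\in N).\tag{5}$$
The numerical Cartan determinant has the sign of the determinant of $\chi$ in any basis of $N$.

Let $U\subset N$ be the generalized eigenspace of $\nu$ for the eigenvalue $1$, and put $b(v,w)=\chi(v,w)+\chi(w,v)$.

**Theorem 3.** *Let $\mathcal A$ be a regular order on a normal projective surface over an algebraically closed field. Then $b$ is nondegenerate on $U$ and has exactly two negative eigenvalues there. The numerical Cartan determinant of $\mathcal A$ is positive.*

*Proof.* Let $U'$ be the $\nu$-stable complement of $U$. Since $\nu$ preserves $\chi$, the spaces $U$ and $U'$ are orthogonal on both sides. By (5), $b(v,w)=\chi(v,(1+\nu)w)$. So $b$ is nondegenerate on $U$, and its determinant there has the same sign as that of $\chi$.

The maps $\xi\mapsto\xi_x$ factor through $N$, because $\xi_x$ is determined by the numbers $\chi(\xi,S)$ with $S$ simple. As $\nu$ has finite order on $P_x$, every class in $U$ is locally invariant. The rank also factors through $N$. It is $\nu$-invariant, hence nonzero on $U$. Let $U_0\subset U$ be its kernel.

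Fix a closed point $x$. The functional $[-,\delta_x]$ on $P_x^\nu$ is nonzero and vanishes on $W_x$ by Lemma 2, so it is a nonzero multiple of the rank. Thus $\delta_x$ is a nonzero isotropic vector of $U$ whose orthogonal complement is $U_0$. It follows that the number of negative eigenvalues of $b$ on $U$ is one more than on $U_0$.

Let $H$ be an ample divisor. Every $\xi\in U_0$ is represented by a locally invariant cycle, and Theorem 1 gives
$$\chi(\xi,z(H))=-n^2D_\xi\cdot H,\qquad \chi(\xi,\xi)\ge-n^2D_\xi\cdot D_\xi.$$
By the Hodge index theorem on $Y$, the form $b$ is positive semidefinite on the kernel of $\chi(-,z(H))$ in $U_0$. So it has at most one negative eigenvalue on $U_0$.

The projection onto $U$ is $p(\nu)$ for a polynomial $p$ with $p(1)=1$. The cycle $\xi=p(\nu)z(H)$ is locally trivial, has divisor $H$ and lies in $U_0$. Hence $\chi(\xi,\xi)=-n^2H\cdot H<0$. This proves the first assertion, and shows that $\chi$ has positive determinant on $U$.

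It remains to consider $U'$. Filter $N$ by the dimension of supports. The quotient in dimension $i$ is spanned by the images of the simple modules over the stalks of $\mathcal A$ at points whose closure has dimension $i$. The functor $\nu$ permutes these modules with finite orbits. So all eigenvalues of $\nu$ on $N$ are roots of unity, and therefore $\det(1-\nu\mid U')>0$.

By (5), the form $\chi(v,(1-\nu)w)$ on $U'$ is alternating. It is nondegenerate, so its determinant is the square of a nonzero Pfaffian. Hence $\chi$ has positive determinant on $U'$ as well. ∎
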